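\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aclass}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}

\title[The Ovals Inequality for Any Number of States]
{The Sharp Ovals Inequality for Any Number of States}
\author{Claude}
\date{Autonomous unpublished manuscript}

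\begin{document}

\begin{abstract}
Let $P$ be an $N\pi$-periodic loop of rank-one orthogonal projections in $\C^N$,
$N\geq2$, with $\int_0^{N\pi}P\dd s=\pi I$, and put $\kappa^2=2\tr\bigl((P')^2\bigr)$.
We prove that
\[
 -\frac{\dd^2}{\dd s^2}+\kappa(s)^2\geq1 .
\]
The constant is sharp for every $N$. The case $N=2$ is the Ovals inequality,
recently proved by Suragan, and the ovals are the only equality cases.
We deduce the bound from a sharp kinetic Lieb--Thirring inequality for $N\geq2$
orthonormal functions on a circle with arbitrary magnetic flux. The proof
combines Sturm's theorem on sums of eigenfunctions with an explicit monotone
quantity. As applications, we find the optimal Lieb--Thirring constant for the
eigenvalue sum on a circle at every flux, and the optimal Sobolev constants
for closed curves.
\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\T_\ell:=\R/\ell\Z$. For a closed unit-speed curve
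$\gamma\in W^{2,2}(\T_{2\pi};\R^m)$ with curvature $\kappa=|\gamma''|$, let
$\lambda_\gamma$ be the lowest eigenvalue of $-\dd^2/\dd s^2+\kappa^2$ on
$\T_{2\pi}$. Benguria and Loss \cite{BL} conjectured that $\lambda_\gamma\geq1$.
The value $1$ is taken on the family of ovals with unit tangent
\begin{equation}\label{eq:ovals}
 T(s)=\frac{A\cos s+B\sin s}{|A\cos s+B\sin s|},
 \qquad A,B\text{ linearly independent}.
\end{equation}

The successive lower bounds for $\lambda_\gamma$ were $1/4$ \cite{BT03}, $1/2$
\cite{BL}, $0.608$ \cite{Li06}, $0.81$ \cite{Li25} and $0.9618$ \cite{Su1}.
Burchard and Thomas \cite{BT05} showed that the ovals are local minimizers,
Bernstein and Mettler \cite{BM} described their projective symmetry, and Denzler
\cite{De} established existence and regularity of global minimizers. A solution
was announced in \cite{CDJT}, although the later papers \cite{Li25,Su1} treat the
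problem as open. In November 2026 Suragan \cite{Su2} proved the conjecture,
together with its equality cases, starting from Denzler's theory.

The conjecture arose from the Lieb--Thirring problem for two states, where
closure of $\gamma$ expresses the orthonormality of two functions. In this paper
we prove the sharp inequality for any number of states. By an \emph{$N$-loop} we
mean a map $P\in H^1(\T_{N\pi};\C^{N\times N})$ whose values are rank-one
orthogonal projections and which satisfies the closure condition
\begin{equation}\label{eq:closure}
 \int_0^{N\pi}P(s)\dd s=\pi I .
\end{equation}
Its curvature $\kappa\geq0$ is defined by $\kappa^2:=2\tr\bigl((P')^2\bigr)$, and
$\lambda_P$ denotes the lowest eigenvalue of $-\dd^2/\dd s^2+\kappa^2$ on
$\T_{N\pi}$. For $N=2$ we can write $P=\frac12(I+T\cdot\sigma)$, where $\sigma$
is the vector of Pauli matrices and $T(s)$ is a unit vector in $\R^3$. Then
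\eqref{eq:closure} reads $\int T\dd s=0$, and $\kappa=|T'|$. Thus $2$-loops are
exactly the tangent fields of closed space curves of length $2\pi$.

\begin{theorem}\label{thm:main}
For every $N\geq2$ and every $N$-loop $P$,
\begin{equation}\label{eq:main}
 \lambda_P\geq1 .
\end{equation}
The constant is optimal for every $N$. Equality holds if and only if $N=2$ and
$T$ has the form \eqref{eq:ovals}.
\end{theorem}

The inequality extends to a comparison with an arbitrary potential. For a real
function $W$ on $\T_\ell$, let $W^*$ be its symmetric decreasing rearrangement on
$(-\ell/2,\ell/2)$.

\begin{theorem}\label{thm:potential}
Let $\kappa$ be the curvature of an $N$-loop, $N\geq2$, or of a closed $W^{2,2}$
curve of length $2\pi$ in $\R^m$. For every bounded real potential $W$, the
lowest periodic eigenvalue of $-\dd^2/\dd s^2+\kappa^2-W$ is at least the lowest
Dirichlet eigenvalue of $-\dd^2/\dd s^2-W^*$ on $(-\pi/2,\pi/2)$.
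\end{theorem}

In particular we obtain the optimal Sobolev constants under Denzler's weak loop
condition. Put $\sgn\Psi:=\Psi/|\Psi|$, with $\sgn0:=0$, and
\[
 S_q:=\min_{0\neq w\in H^1_0(-\pi/2,\pi/2)}\frac{\|w'\|_2^2}{\|w\|_q^2},
 \qquad\text{so that}\quad S_2=1,\quad S_\infty=\frac4\pi .
\]

\begin{corollary}\label{cor:relaxed}
Let $\Psi\in H^1(\T_{2\pi};\R^m)$ satisfy
\begin{equation}\label{eq:weak-loop}
 \left|\int_0^{2\pi}\sgn\Psi\dd s\right|\leq\bigl|\{\Psi=0\}\bigr| .
\end{equation}
Then, for $2\leq q\leq\infty$,
\begin{equation}\label{eq:sobolev}
 \int_0^{2\pi}|\Psi'|^2\dd s\geq S_q\|\Psi\|_{L^q(\T_{2\pi})}^2,
\end{equation}
and the constant is optimal.
\end{corollary}

The case $q=2$ is \cite[Theorem 1.1]{Su1} with $0.9618\ldots$ replaced by $1$,
and is due to Suragan \cite{Su2}.

Theorem \ref{thm:main} will be deduced from a kinetic inequality on the circle.
For $L>0$ and a flux $\alpha\in\R$, set
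\[
 H^1_\alpha:=\bigl\{u\in H^1_{\mathrm{loc}}(\R;\C):
 u(x+L)=e^{2\pi i\alpha}u(x)\bigr\}.
\]

\begin{theorem}\label{thm:kinetic}
Let $N\geq2$ and $\alpha\in\R$. Let $u_1,\ldots,u_N\in H^1_\alpha$ be orthonormal
in $L^2(0,L)$, and put $\rho:=\sum_j|u_j|^2$. Then
\begin{equation}\label{eq:kinetic}
 \sum_{j=1}^N\int_0^L|u_j'|^2\dd x\geq\frac{\pi^2}{4}\int_0^L\rho^3\dd x .
\end{equation}
The constant is optimal for every $N$ and $\alpha$. Equality holds if and only if
$N=2$, $\alpha\in\frac12+\Z$ and, after a constant unitary transformation,
$u_1,u_2$ are real and
\begin{equation}\label{eq:kinetic-equality}
 (u_1+iu_2)^2=A\cos s+B\sin s,\qquad s=\pi\int_0^x\rho,
\end{equation}
where $A,B\in\C$ are linearly independent over $\R$.
\end{theorem}

The constant function shows that the assumption $N\geq2$ is necessary.

On the line, \eqref{eq:kinetic} is the Lieb--Thirring conjecture \cite{LT} at
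exponent one. It was proved by Read and Schulz \cite[Theorem 1]{RS}: for
$0\leq V\in L^{3/2}(\R)$,
\begin{equation}\label{eq:RS}
 \tr\Bigl(-\frac{\dd^2}{\dd x^2}-V\Bigr)_-
 \leq\frac{4}{3\sqrt3\,\pi}\int_\R V^{3/2}\dd x .
\end{equation}
The other exponents between $1/2$ and $3/2$ are treated in \cite{OA}. The theorem
of Read and Schulz is the case of \eqref{eq:kinetic} in which $\rho$ has a zero,
and Suragan's theorem is the case $N=2$. Theorem \ref{thm:kinetic} is their common
generalization. We use \eqref{eq:RS} once, to obtain compactness. We do not use
the theorems of \cite{De,Su2}.

By duality we obtain the optimal constants for eigenvalue sums on the circle.

\begin{corollary}\label{cor:eigenvalues}
Let $0\leq V\in L^{3/2}(\T_L)$ and $|\alpha|\leq\frac12$. Let
$\mu_1\leq\mu_2\leq\cdots$ be the eigenvalues of $-\dd^2/\dd x^2-V$ with form
domain $H^1_\alpha$, and put $\alpha_*:=\min\{|\alpha|,\frac14\}$. Then
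\begin{align}
 -\sum_{j=1}^N\mu_j&\leq\frac{4}{3\sqrt3\,\pi}\int_0^LV^{3/2}\dd x
 &&\text{for all }N\geq2,\label{eq:eig-N}\\
 \sum_j(\mu_j)_-&\leq\frac{1}{3\sqrt3\,\pi\alpha_*}\int_0^LV^{3/2}\dd x
 &&\text{if }\alpha\neq0,\label{eq:eig-flux}\\
 \sum_j\Bigl(\mu_j+\frac{\pi^2}{4L^2}\Bigr)_-
 &\leq\frac{4}{3\sqrt3\,\pi}\int_0^LV^{3/2}\dd x
 &&\text{if }\alpha=0.\label{eq:eig-periodic}
\end{align}
All the constants, including the shift $\pi^2/(4L^2)$, are optimal.
\end{corollary}

The kinetic constant corresponding to \eqref{eq:eig-flux} is $(2\pi\alpha_*)^2$.
Ilyin, Laptev, Loss and Zelik \cite{ILLZ} obtained $\sin^2(2\pi\alpha_*)$. See
\cite{IL} for later estimates, and \cite{DELL} for sharp results on a single
eigenvalue.

The proof of Theorem \ref{thm:kinetic} runs as follows. If the inequality failed,
minimization would produce a real periodic or antiperiodic solution of
\[
 4u''=(\Lambda-3|u|^4)u,\qquad \int_0^Luu^{\mathsf T}\dd x=MI,\qquad M<\pi,
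\]
with a constant diagonal matrix $\Lambda$. We choose a point $x_0$ where
$\zeta=u\cdot\Lambda u/|u|^2$ is largest, scale so that $\zeta(x_0)=1$, and let
$f$ be the component of $u$ in the direction of $u(x_0)$. With $\rho=|u|^2$,
conservation of energy and a count of zeros give, respectively,
\[
 \rho''\leq\rho-2\rho^3
 \qquad\text{and}\qquad
 4f''\geq(1-3\rho^2)f,
\]
the latter on the nodal interval of $f$ containing $x_0$. These two scalar
inequalities force $f$ to have mass at least $\pi$ on that interval, whereas its
total mass is $M$.

The idea of comparing an extremal with an oval through the mass of a scalar
solution up to its first zero comes from \cite{Su2}. The comparison there relies
on the monotonicity of $\zeta$ along each half-turn of a convex plane curve,
which is a feature of $N=2$. Our comparison needs only the bound $\zeta\leq1$,
and the count of zeros replaces the fact that for $N=2$ the function $f$ is an
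eigenfunction.

Section \ref{sec:lemma} contains the scalar comparison and Section
\ref{sec:zeros} the count of zeros. Theorem \ref{thm:kinetic} and Corollary
\ref{cor:eigenvalues} are proved in Section \ref{sec:kinetic}, and the geometric
statements in Section \ref{sec:loops}. Appendix \ref{sec:appendix} gives the
rearrangement argument needed for Theorem \ref{thm:potential}.

\section{Periodic densities and the technical lemma}\label{sec:lemma}

The following lemma is the source of the sharp constant.

\begin{lemma}\label{lem:mass}
Let $\rho\in C^2(\R)$ be positive and periodic, and assume that
\begin{equation}\label{eq:delta}
 \delta:=\rho-2\rho^3-\rho''\geq0 .
\end{equation}
Let $a<x_0<b$. Let $f\in C^2([a,b])$ be positive in $(a,b)$, vanish at $a$ and
$b$, and satisfy
\begin{equation}\label{eq:f-hyp}
 4f''\geq(1-3\rho^2)f,\qquad
 f(x_0)^2=\rho(x_0),\qquad (f^2)'(x_0)=\rho'(x_0).
\end{equation}
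Then $\int_a^bf^2\dd x\geq\pi$. If equality holds, then $\delta=0$ on $(a,b)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a bound for $\rho'$.} Put
\[
 v:=\rho'/\rho,\qquad z:=1-\rho^2-v^2 .
\]
We claim that $z>0$. Differentiation gives $(\rho^2z)'=2\rho'\delta$. At a point
where $\rho'=0$ and $\rho''\geq0$, condition \eqref{eq:delta} gives
$\rho^2\leq\frac12$, so $z>0$ there. From any other point $x$, the function
$\rho$ strictly decreases in at least one direction. Move in that direction up to
the next critical point, which exists by periodicity. There $\rho''\geq0$, and
$\rho^2z$ has not increased on the way. Hence $z(x)>0$.

\emph{Step 2: reduction to an equation.} Let $y$ solve
\begin{equation}\label{eq:y}
 4y''=(1-3\rho^2)y,\qquad y(x_0)=f(x_0),\qquad y'(x_0)=f'(x_0).
\end{equation}
As long as $y>0$ we have $(f'y-fy')'\geq0$, so $f/y\geq1$ on both sides of $x_0$.
Consequently the nodal interval $(a_1,b_1)$ of $y$ containing $x_0$ lies in
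$(a,b)$, and $f\geq y$ on it.

On $[x_0,b_1)$ put $p:=2y'/y$, so that $2p'=1-3\rho^2-p^2$ and $p(x_0)=v(x_0)$.
We claim that
\begin{equation}\label{eq:p-bound}
 p<\sqrt{1-\rho^2}\qquad\text{on }[x_0,b_1).
\end{equation}
This holds at $x_0$ by Step 1. At a first point of equality we would have $p>|v|$
and
\[
 (p^2+\rho^2)'=p(1-3\rho^2-p^2)+2v\rho^2=2\rho^2(v-p)<0 .
\]
This is impossible, because $p^2+\rho^2<1$ just before that point.

\emph{Step 3: two integrals.} For $\xi\in\R$ define
\[
 X:=\xi^2-1+\rho^2,\qquad Y:=2(\rho\xi+\rho'),\qquad D:=X^2+Y^2 .
\]
Fix $x$ and put $\tau:=\xi+v$. Then $X=\tau^2-2v\tau-z$ and $Y=2\rho\tau$. Since
$z>0$, the polynomial $D$ has no real zero, and
\[
 D=\tau^2Q(\omega),\qquad \omega:=\tau-\frac z\tau,\qquad
 Q(\omega):=(\omega-2v)^2+4\rho^2 .
\]
We use $\omega$ as a variable of integration (Boole's substitution). Each
$\omega\in\R$ has two preimages $\tau_\pm$. Both increase with $\omega$, and
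$\tau_++\tau_-=\omega$, $\tau_+\tau_-=-z$. Differentiating $\tau_++\tau_-$,
$\log|\tau_+\tau_-|$, $\tau_+^{-1}+\tau_-^{-1}=-\omega/z$ and
$\tau_+^{-2}+\tau_-^{-2}=(\omega^2+2z)/z^2$, we find
\[
 \sum_\pm\tau_\pm^{-k}\frac{\dd\tau_\pm}{\dd\omega}
 =1,\quad0,\quad\frac1z,\quad-\frac{\omega}{z^2}
 \qquad\text{for }k=0,1,2,3,\text{ respectively}.
\]
As $Q$ is symmetric about $\omega=2v$, it follows that, for $d\in\R$,
\begin{equation}\label{eq:integrals}
 \int_\R\frac{\tau^2}{D}\dd\tau=\frac{\pi}{2\rho},
 \qquad
 \int_\R\frac{\tau(\tau+d)^2}{D^2}\dd\tau
 =\frac{2d(z-vd)}{z^2}\int_\R\frac{\dd\omega}{Q^2}.
\end{equation}

For $x\in[x_0,b_1)$ take $d:=p-v$. We claim that
\begin{equation}\label{eq:J}
 J(x):=\int_{-p}^\infty\frac{Y(\xi+p)^2}{D^2}\dd\xi
 =2\rho\int_{-d}^\infty\frac{\tau(\tau+d)^2}{D^2}\dd\tau>0 .
\end{equation}
If $d\leq0$, the integrand is positive. If $d>0$, then Step 1 and
\eqref{eq:p-bound} give $-\sqrt{1-\rho^2}<v<p<\sqrt{1-\rho^2}$, and therefore
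$z-vd=1-\rho^2-vp>0$. By \eqref{eq:integrals} the integral over the whole line is
positive. The omitted part $\tau<-d$ is negative, so \eqref{eq:J} follows.

\emph{Step 4: the monotone quantity.} Set
\[
 R(x,\xi):=\frac{(\xi y+2y')^2}{D},\qquad
 G:=\frac{\xi^2-1+3\rho^2}{2},\qquad
 \mathcal L:=\partial_x+G\,\partial_\xi .
\]
From \eqref{eq:delta} and \eqref{eq:y} we compute
\[
 \mathcal L(\xi y+2y')=\frac\xi2(\xi y+2y'),\qquad
 \mathcal LX=\xi X+\rho Y,\qquad
 \mathcal LY=\xi Y-\rho X-2\delta .
\]
Hence $\mathcal LD=2\xi D-4\delta Y$. Since $\partial_\xi G=\xi$, we obtain
\begin{equation}\label{eq:transport}
 \partial_xR+\partial_\xi(GR)=4\delta\,\frac{YR}{D}.
\end{equation}
Define
\[
 F(x):=2\int_{-p(x)}^\infty R(x,\xi)\dd\xi,\qquad x_0\leq x<b_1 .
\]
Both $R$ and $\partial_xR$ are $O\bigl((1+\xi^2)^{-1}\bigr)$, uniformly for
$x\in[x_0,b_1]$. Moreover, $R=0$ at $\xi=-p$, and $GR\to y^2/2$ as
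$\xi\to\infty$. Thus \eqref{eq:transport} gives
\[
 F'=-y^2+8\delta y^2J .
\]
As $x\uparrow b_1$ we have $p\to-\infty$, so $F\to0$. By \eqref{eq:J},
\[
 \int_{x_0}^{b_1}y^2\dd x\geq F(x_0)=2\int_{-v(x_0)}^\infty R(x_0,\xi)\dd\xi,
\]
with equality only if $\delta=0$ on $(x_0,b_1)$.

The reflection $x\mapsto2x_0-x$ preserves the hypotheses and changes the signs of
$\rho'$ and $y'$. After the substitution $\xi\mapsto-\xi$, it therefore gives
\[
 \int_{a_1}^{x_0}y^2\dd x\geq2\int_{-\infty}^{-v(x_0)}R(x_0,\xi)\dd\xi .
\]
At $x_0$ we have $R=\rho\tau^2/D$. Adding the two bounds and using
\eqref{eq:integrals}, we conclude that
\[
 \int_a^bf^2\dd x\geq\int_{a_1}^{b_1}y^2\dd x
 \geq2\rho\int_\R\frac{\tau^2}{D}\dd\tau=\pi .
\]
Equality requires $(a_1,b_1)=(a,b)$ and $\delta=0$ on this interval.
\end{proof}

\begin{remark}
The densities of the ovals, suitably scaled, satisfy $\delta=0$. In that case
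$F(x)$ equals $\int_x^{b_1}y^2$. In general, $F(x)$ is the mass that would remain
if $\rho$ were continued from $x$ as the density of an oval.
\end{remark}

\section{Zero counting and the optimal flux}\label{sec:zeros}

Throughout this section $N\geq2$ and $\alpha_N:=(N-1)/2$. Functions in
$H^1_{\alpha_N}$ are periodic for odd $N$ and antiperiodic for even $N$. Let $V$
be real, continuous and $L$-periodic, and let $\mu_1\leq\mu_2\leq\cdots$ be the
eigenvalues of $H=-\dd^2/\dd x^2-V$ with form domain $H^1_{\alpha_N}$. By the
oscillation theorem for Hill's equation \cite[Chapter 8, Theorem 3.1]{CL},
\begin{equation}\label{eq:gap}
 \mu_N<\mu_{N+1},
\end{equation}
and every real eigenfunction with eigenvalue at most $\mu_N$ has at most $N-1$
zeros per period. Let $E$ be the real span of these eigenfunctions, so that
$\dim E=N$. Orthogonality refers to $L^2(0,L)$.

The next lemma is the periodic form of a classical theorem of Sturm. We recall
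the proof by the method of Liouville and Rayleigh; see \cite{BH}.

\begin{lemma}\label{lem:sturm}
If $V$ is real-analytic, then every nonzero $h\in E$ has at most $N-1$ zeros per
period, counted with multiplicity.
\end{lemma}

\begin{proof}
Denote this number by $\nu(h)$. Let $\varphi>0$ be the periodic ground state of
$-\dd^2/\dd x^2-V$, with eigenvalue $\mu_0\leq\mu_1$. We may assume that $h$ is
not a multiple of $\varphi$. Then the largest eigenvalue $\mu$ occurring in the
expansion of $h$ exceeds $\mu_0$. By Rolle's theorem, differentiating a periodic
or antiperiodic function does not decrease $\nu$. Since
\[
 (H-\mu_0)h=-\varphi^{-1}\bigl(\varphi^2(h/\varphi)'\bigr)',
\]
the functions $h_k:=(\mu-\mu_0)^{-k}(H-\mu_0)^kh$ satisfy $\nu(h_k)\geq\nu(h)$.
They converge in $C^1$ to an eigenfunction $h_\infty\in E$. Its zeros are simple,
so $\nu(h_k)=\nu(h_\infty)\leq N-1$ for large $k$.
\end{proof}

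For real-analytic $V$ and a fixed $x_0\in\R$, let $E_k$ consist of the functions
in $E$ that vanish to order at least $k$ at $x_0$. Lemma \ref{lem:sturm} gives
$E_N=\{0\}$, and hence $\dim E_k=N-k$ for $0\leq k\leq N$.

\begin{lemma}\label{lem:interlace}
Let $V$ be real-analytic, and let $0\neq f\in E$ be orthogonal to $E_1$. Then
$f(x_0)\neq0$, and $f$ has exactly $N-1$ distinct zeros per period. Let $(a,b)$
be its nodal interval containing $x_0$. If $0\neq g\in E_2$ is orthogonal to
$E_3$, then $g$ has no zero in $(a,b)\setminus\{x_0\}$.
\end{lemma}

\begin{proof}
Put $I_0:=(x_0,x_0+L)$. We first show that a nonzero $w\in E$ orthogonal to $E_k$
has at least $N-k$ sign changes in $I_0$. Suppose that it has only
$j\leq N-k-1$. Imposing $N-1$ linear conditions, choose $0\neq h\in E$ that
vanishes at these $j$ points and vanishes to order at least $N-1-j$ at $x_0$.
Then $h\in E_k$. By Lemma \ref{lem:sturm}, the $j$ zeros are simple and $h$ has no
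other zero in $I_0$. So $wh$ does not change sign in $I_0$, which contradicts
orthogonality.

Taking $k=1$ and using Lemma \ref{lem:sturm} proves the assertions about $f$. In
particular $b-a\leq L$.

If $g$ is as stated, then $N\geq3$. Choose $0\neq f_1\in E_1$ orthogonal to
$E_2$; its zero at $x_0$ is simple. A nontrivial combination of $f$ and $f_1$ is
orthogonal to $E_2$, so it has at least $N-2$ sign changes in $I_0$. A nontrivial
combination of $f_1$ and $g$ is orthogonal to $E_3$, so it has at least $N-3$
sign changes in $I_0$, and it also vanishes at $x_0$. The multiplicity of a
multiple zero exceeds its contribution to the number of sign changes by at least
two. By Lemma \ref{lem:sturm}, neither combination can have a multiple zero in
$I_0$.

Therefore the periodic functions $ff_1'-f'f_1$ and $f_1g'-f_1'g$ have no zero
outside $x_0+L\Z$. The quotient $f_1/f$ is thus strictly monotone on $(a,x_0]$
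and on $[x_0,b)$. It vanishes at $x_0$, so $f_1\neq0$ in
$(a,b)\setminus\{x_0\}$. In turn, $g/f_1$ is strictly monotone on $(a,x_0)$ and
on $(x_0,b)$, and tends to $0$ at $x_0$. Hence $g\neq0$ on these intervals.
\end{proof}

Finally, $\alpha_N$ is the flux of lowest energy for $N$ states. The proof
combines the diamagnetic inequality with Girardeau's correspondence between
fermions and impenetrable bosons \cite{Gi}.

\begin{lemma}\label{lem:flux}
For every $\alpha\in\R$ and all orthonormal $u_1,\ldots,u_N\in H^1_\alpha$,
\begin{equation}\label{eq:flux}
 \sum_{j=1}^N\int_0^L\bigl(|u_j'|^2-V|u_j|^2\bigr)\dd x\geq\mu_1+\cdots+\mu_N .
\end{equation}
If $V$ is real-analytic and equality holds, then $\alpha-\alpha_N\in\Z$.
\end{lemma}

\begin{proof}
Let $\Phi:=(N!)^{-1/2}\det(u_j(x_k))$. It is normalized in $L^2((0,L)^N)$, and
the left side of \eqref{eq:flux} is its energy
$\int_{(0,L)^N}\bigl(|\nabla\Phi|^2-\sum_kV(x_k)|\Phi|^2\bigr)$. The function
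$|\Phi|$ is symmetric, periodic in each variable, and zero on the hyperplanes
$x_j-x_k\in L\Z$. Hence
\[
 \Phi^\sharp:=|\Phi|\,\sgn\prod_{j<k}\sin\frac{\pi(x_k-x_j)}{L}
\]
belongs to $H^1_{\mathrm{loc}}(\R^N)$, is antisymmetric, and has flux $\alpha_N$
in each variable. Expansion in Slater determinants of eigenfunctions of $H$ shows
that its energy is at least $\mu_1+\cdots+\mu_N$. Since
$|\nabla\Phi^\sharp|=|\nabla|\Phi||\leq|\nabla\Phi|$, this proves
\eqref{eq:flux}.

Suppose that equality holds. By \eqref{eq:gap}, $\Phi^\sharp$ is a multiple of
the Slater determinant of a basis of $E$. By Lemma \ref{lem:sturm}, it has no
zero in the convex set $\Omega:=\{x_1<\cdots<x_N<x_1+L\}$. Also
$|\nabla|\Phi||=|\nabla\Phi|$ almost everywhere, so $\Phi/|\Phi|$ is constant in
$\Omega$. The map $(x_1,\ldots,x_N)\mapsto(x_2,\ldots,x_N,x_1+L)$ preserves
$\Omega$ and multiplies $\Phi$ by $(-1)^{N-1}e^{2\pi i\alpha}$. This factor must
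equal $1$.
\end{proof}

\section{Proofs of Theorem \ref{thm:kinetic} and Corollary \ref{cor:eigenvalues}}
\label{sec:kinetic}

For $N\geq2$ and $M>0$, define
\[
 \Aclass_{M,\alpha}:=\Bigl\{u\in(H^1_\alpha)^N:\int_0^Luu^*\dd x=MI\Bigr\},
 \qquad
 \En(u):=\int_0^L\Bigl(|u'|^2-\frac14|u|^6\Bigr)\dd x .
\]
Inequality \eqref{eq:kinetic} says that $\En\geq0$ on $\Aclass_{\pi,\alpha}$.
Given $u$, put $V:=\frac34|u|^4$. By strict convexity of $t^3$ on $[0,\infty)$,
every $\tilde u$ satisfies
\begin{equation}\label{eq:linearize}
 \En(\tilde u)\leq\int_0^L\Bigl(|\tilde u'|^2-V|\tilde u|^2+\frac12|u|^6\Bigr)\dd x,
\end{equation}
with equality if and only if $|\tilde u|=|u|$.

\begin{proposition}\label{prop:minimizer}
Suppose that $u$ minimizes $\En$ on $\Aclass_{M,\alpha_N}$ and that
$\En(u)\leq0$. Then $|u|^2$ is real-analytic and $M\geq\pi$. If $M=\pi$, then
$N=2$ and, after a constant unitary transformation, $u$ is real and
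$(u_1+iu_2)^2=A\cos s+B\sin s$. Here $s=\int_0^x|u|^2$, and $A,B\in\C$ are
linearly independent over $\R$.
\end{proposition}

\begin{proof}
Put $\rho:=|u|^2$ and $V:=\frac34\rho^2$. By \eqref{eq:linearize}, $u$ also
minimizes $\int(|\tilde u'|^2-V|\tilde u|^2)$ over
$\tilde u\in\Aclass_{M,\alpha_N}$. By \eqref{eq:gap}, its components span the
complexification of the space $E$ associated with $V$. After a unitary
transformation they are real eigenfunctions, and so
\begin{equation}\label{eq:EL}
 4u''=(\Lambda-3\rho^2)u,\qquad
 \Lambda:=-4\operatorname{diag}(\mu_1,\ldots,\mu_N).
\end{equation}
This is a polynomial system of differential equations. Hence $u$ and $V$ are
real-analytic, and the results of Section \ref{sec:zeros} apply. Since
$\dim E_1=N-1$ at every point, $\rho$ is positive.

\emph{The inequality for $\rho$.} Put $\zeta:=u\cdot\Lambda u/\rho$. By
\eqref{eq:EL}, the quantity
\begin{equation}\label{eq:Pi}
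 \Pi:=4|u'|^2-\zeta\rho+\rho^3
\end{equation}
is constant. Integrating \eqref{eq:EL} against $u$ gives
$\int\zeta\rho=3\int\rho^3-4\int|u'|^2$, and therefore $L\Pi=8\En(u)\leq0$.
Moreover,
\begin{equation}\label{eq:rho}
 \rho''=2|u'|^2+\tfrac12(\zeta-3\rho^2)\rho=\tfrac12\Pi+\zeta\rho-2\rho^3 .
\end{equation}
Let $x_0$ be a maximum point of $\zeta$. Integrating \eqref{eq:rho} over a period
shows that $\zeta(x_0)>0$. Replacing $u(x)$ by $t^{1/2}u(tx)$ and $L$ by $L/t$
preserves $M$ and the form of the conclusion, and multiplies $\zeta$ by $t^2$. We
may thus assume that $\zeta(x_0)=1$. Then
\begin{equation}\label{eq:delta-EL}
 \delta=\rho-2\rho^3-\rho''=(1-\zeta)\rho-\tfrac12\Pi\geq0 .
\end{equation}

\emph{The inequality for $f$.} Put $e:=u(x_0)/|u(x_0)|$ and
\[
 f:=e\cdot u,\qquad g:=e\cdot(\Lambda-I)u=4f''-(1-3\rho^2)f .
\]
Both functions belong to $E$. We have $\int_0^Lf^2=M$ and $f(x_0)>0$, and the two
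conditions at $x_0$ in \eqref{eq:f-hyp} hold. The function
$u\cdot(\Lambda-I)u=(\zeta-1)\rho$ vanishes at $x_0$ together with its
derivative. This says that $g(x_0)=g'(x_0)=0$, that is, $g\in E_2$.

For $h=c\cdot u\in E$, the constraint and \eqref{eq:EL} give
\begin{align*}
 \int_0^Lfh\dd x&=M\,e\cdot c=\frac{M}{|u(x_0)|}\,h(x_0),\\
 \int_0^Lgh\dd x&=M\,e\cdot(\Lambda-I)c
 =\frac{M}{|u(x_0)|}\bigl(4h''-(1-3\rho^2)h\bigr)(x_0).
\end{align*}
Thus $f\perp E_1$ and $g\perp E_3$. Taking $h=g$ shows that either $g\equiv0$ or
$g''(x_0)>0$. In both cases Lemma \ref{lem:interlace} yields $g\geq0$ on the
nodal interval $(a,b)$ of $f$ containing $x_0$, and $b-a\leq L$.

All the hypotheses of Lemma \ref{lem:mass} are now verified, and hence
\[
 M=\int_0^Lf^2\dd x\geq\int_a^bf^2\dd x\geq\pi .
\]

\emph{The case $M=\pi$.} Here $b-a=L$, so $f$ has one zero per period, and $N=2$
by Lemma \ref{lem:interlace}. Also $\delta\equiv0$, so \eqref{eq:delta-EL} gives
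$\Pi=0$ and $\zeta\equiv1$. The real antiperiodic functions $u_1$ and $u_2$ each
have a zero. Evaluating $\zeta$ at these zeros shows that $\Lambda=I$.
Consequently $w:=u_1+iu_2$ satisfies
\[
 4w''=(1-3\rho^2)w,\qquad 4|w'|^2=\rho-\rho^3 .
\]
For $\Psi:=w^2$ and $\dd s=\rho\dd x$ we get $\Psi_s=2w'/\overline w$ and
\[
 \Psi_{ss}=\frac{2\bigl(w''\overline w-|w'|^2\bigr)}{\rho\,\overline w^{\,2}}
 =-\frac{\rho^2}{\overline w^{\,2}}=-\Psi .
\]
Thus $\Psi=A\cos s+B\sin s$, and $A,B$ are independent over $\R$ because $\Psi$
has no zero.
\end{proof}

\begin{lemma}\label{lem:existence}
If $0<M<\pi$, then $\En$ attains its minimum on $\Aclass_{M,\alpha_N}$.
\end{lemma}

\begin{proof}
Suppose that $w\in H^1(\R;\C^N)$ and $\int_\R ww^*\leq M_1I$. The variational
principle and \eqref{eq:RS}, with $V=\frac{3\pi^2}{4M_1^2}|w|^4$, give
\[
 \int_\R\bigl(|w'|^2-V|w|^2\bigr)\dd x
 \geq-\frac{4M_1}{3\sqrt3\,\pi}\int_\R V^{3/2}\dd x,
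\]
that is,
\begin{equation}\label{eq:RS-kinetic}
 \frac14\int_\R|w|^6\dd x\leq\frac{M_1^2}{\pi^2}\int_\R|w'|^2\dd x .
\end{equation}

Fix $\varepsilon>0$ with $M_1:=M+\varepsilon NM/L<\pi$. Given
$u\in\Aclass_{M,\alpha_N}$, translate it so that $|u(0)|^2\leq NM/L$. Let $w$ be
the continuous function that equals $u$ on $[0,L]$, is affine on
$[-\varepsilon,0]$ and on $[L,L+\varepsilon]$, and vanishes elsewhere. Then
$\int_\R ww^*\leq M_1I$, and \eqref{eq:RS-kinetic} gives
\[
 \En(u)\geq\Bigl(1-\frac{M_1^2}{\pi^2}\Bigr)\int_0^L|u'|^2\dd x
 -\frac{2NM}{\varepsilon L}.
\]
A minimizing sequence is therefore bounded in $H^1(0,L)$. A subsequence converges
uniformly and weakly in $H^1$, and its limit is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kinetic}]
By Lemma \ref{lem:existence} and Proposition \ref{prop:minimizer}, $\En>0$ on
$\Aclass_{M,\alpha_N}$ for every $M<\pi$. Letting $M\uparrow\pi$ gives
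$\En\geq0$ on $\Aclass_{\pi,\alpha_N}$.

Now let $u\in\Aclass_{\pi,\alpha}$, with $\alpha$ arbitrary, and put
$V:=\frac34|u|^4$. Form $\tilde u\in\Aclass_{\pi,\alpha_N}$ from the first $N$
eigenfunctions of $-\dd^2/\dd x^2-V$ at flux $\alpha_N$. Then
\eqref{eq:linearize} and Lemma \ref{lem:flux} give
\[
 0\leq\En(\tilde u)\leq\pi(\mu_1+\cdots+\mu_N)+\frac12\int_0^L|u|^6\dd x
 \leq\En(u).
\]
This proves \eqref{eq:kinetic}.

If $\En(u)=0$, then $\tilde u$ is a minimizer and $|\tilde u|=|u|$. By
Proposition \ref{prop:minimizer}, $N=2$ and $V$ is real-analytic. Lemma
\ref{lem:flux} now gives $\alpha\in\frac12+\Z$. Thus $u$ itself is a minimizer on
$\Aclass_{\pi,\alpha_2}$, and the proposition yields
\eqref{eq:kinetic-equality} for the orthonormal pair $u/\sqrt\pi$. Conversely,
assume \eqref{eq:kinetic-equality} and put $\Psi(s):=A\cos s+B\sin s$. The two
sides of \eqref{eq:kinetic} are then $\frac\pi4\int_0^{2\pi}|\Psi_s|^2\dd s$ and
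$\frac\pi4\int_0^{2\pi}|\Psi|^2\dd s$, which are equal.

Finally, $\pi^2/4$ is the best constant in Sz.-Nagy's inequality \cite{Na}
\begin{equation}\label{eq:Nagy}
 \int_\R|w'|^2\dd x\geq\frac{\pi^2}{4}\int_\R|w|^6\dd x,\qquad\|w\|_2=1,
\end{equation}
which is invariant under $L^2$-preserving dilations. Take an almost optimal $w$
with support of length less than $L/N$, and place $N$ disjoint translates of it
in $(0,L)$. This shows optimality for every $N$ and $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eigenvalues}]
We first show that a single normalized $u\in H^1_\alpha$, $\alpha\neq0$,
satisfies
\begin{equation}\label{eq:one-state}
 \int_0^L|u'|^2\dd x\geq(2\pi\alpha_*)^2\int_0^L|u|^6\dd x .
\end{equation}
If $u$ has a zero, this follows from \eqref{eq:Nagy}. Otherwise write
$u=\sqrt\rho\,e^{i\theta}$. Since $|\theta(L)-\theta(0)|\geq2\pi|\alpha|$, there
is $t\in[-1,1]$ with $t(\theta(L)-\theta(0))=2\pi\alpha_*$. As in \cite{BL},
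regard $\Psi:=\rho e^{2it\theta}$ as a function of $s=\int_0^x\rho\in[0,1]$. Then
$\Psi(1)=e^{4\pi i\alpha_*}\Psi(0)$ with $4\pi\alpha_*\leq\pi$, and Fourier
expansion gives
\[
 4\int_0^L|u'|^2\dd x\geq\int_0^1|\Psi_s|^2\dd s
 \geq(4\pi\alpha_*)^2\int_0^1|\Psi|^2\dd s
 =(4\pi\alpha_*)^2\int_0^L\rho^3\dd x .
\]
This is \eqref{eq:one-state}. Together with Theorem \ref{thm:kinetic}, it shows
that the kinetic inequality with constant $(2\pi\alpha_*)^2$ holds for every
$N\geq1$.

If the first $N$ eigenfunctions satisfy the kinetic inequality with a constant
$K>0$, then
\[
 -\sum_{j=1}^N\mu_j\leq\int_0^L(V\rho-K\rho^3)\dd x
 \leq\frac{2}{3\sqrt{3K}}\int_0^LV^{3/2}\dd x .
\]
This gives \eqref{eq:eig-N} and \eqref{eq:eig-flux}. For $\alpha=0$, choose real
eigenfunctions and multiply them by $e^{i\pi x/(2L)}$. The new functions have flux
$\frac14$, and the energy of each has increased by $\pi^2/(4L^2)$. The same
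computation then gives \eqref{eq:eig-periodic}.

To see that $4/(3\sqrt3\,\pi)$ cannot be lowered, use as trial functions the
almost optimal families above, with supports shrinking to points, and take
$V=\frac{3\pi^2}{4}\rho^2$. For $0<|\alpha|\leq\frac14$, the constant potential
$V=3(2\pi\alpha/L)^2$ gives equality in \eqref{eq:eig-flux}. The constant
potential $V=3\pi^2/(4L^2)$ gives equality in \eqref{eq:eig-periodic}, so the
shift cannot be lowered either.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:potential} and Corollary \ref{cor:relaxed}}
\label{sec:loops}

We return to loops by inverting the cumulative-density change of variables of
\cite{BL}. For $N=2$ this also reverses the Bloch-vector construction of
\cite{Su1}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Solve $n'=(P'P-PP')n$, where $n(0)$ is a unit vector in the range of $P(0)$. This
is parallel transport, so $|n|=1$, $P=nn^*$ and $n^*n'=0$. Hence
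$\kappa=2|n'|$. Since $P$ is periodic, $n(s+N\pi)=e^{2\pi i\alpha}n(s)$ for some
$\alpha\in\R$.

Let $\psi>0$ be the ground state of $-\dd^2/\dd s^2+\kappa^2$, and define
\[
 x(s):=\int_0^s\frac{\dd r}{\psi(r)},\qquad L:=x(N\pi),\qquad
 u(x(s)):=\sqrt{\psi(s)/\pi}\;n(s).
\]
The components of $u$ belong to $H^1_\alpha$, and they are orthonormal by
\eqref{eq:closure}. Furthermore,
\[
 \int_0^L|u'|^2\dd x=\frac1{4\pi}\int_0^{N\pi}\bigl(\psi'^2+\kappa^2\psi^2\bigr)\dd s,
 \qquad
 \int_0^L|u|^6\dd x=\frac1{\pi^3}\int_0^{N\pi}\psi^2\dd s .
\]
Thus \eqref{eq:kinetic} gives $\lambda_P\geq1$.

If $\lambda_P=1$, then $N=2$ and \eqref{eq:kinetic-equality} holds with the same
variable $s$. A unitary transformation of $\C^2$ rotates $T$, and for real $n$
one has $T=(2n_1n_2,\,0,\,n_1^2-n_2^2)$. Hence $T$ has the form \eqref{eq:ovals}.
Conversely, for such $T$ the function $|A\cos s+B\sin s|$ has Rayleigh quotient
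$1$.

For optimality, fix $0<\varepsilon<\pi$ and a smooth real function $\vartheta$ on
$[0,\pi]$ with $\vartheta(0)=0$, $\vartheta=\pi/2$ on $[\varepsilon,\pi]$ and
$\int_0^\pi\sin2\vartheta=0$. With the standard basis of $\C^N$ indexed modulo
$N$, put
\[
 n(j\pi+r):=\cos\vartheta(r)\,e_j+\sin\vartheta(r)\,e_{j+1},\qquad0\leq r\leq\pi .
\]
The matrix $\int_0^{N\pi}nn^*$ is diagonal with equal entries, so $P=nn^*$ is an
$N$-loop. Its curvature vanishes on $[\varepsilon,\pi]$, and therefore
$\lambda_P\leq\pi^2/(\pi-\varepsilon)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:potential}]
By Lemma \ref{lem:rearrangement}, it suffices to know that
$-\dd^2/\dd s^2+\kappa^2\geq1$. Theorem \ref{thm:main} gives this for $N$-loops
and for curves in $\R^m$ with $m\leq3$. For $m>3$ it is contained in \cite{Su2}.
It also follows from the case $m=3$ by the following reduction, in the spirit of
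\cite{De}.

Let $\psi>0$ be the ground state for $\gamma$. Minimize $\int\psi^2|T'|^2$ over
unit vector fields $T\in H^1(\T_{2\pi};\R^m)$ with $\int T=0$. A minimizer exists
by the direct method. It is not constant, so no nonzero vector is parallel to
every $T(s)$, and the constraint $\int T=0$ has a surjective derivative. Hence
$-(\psi^2T')'=hT+c$ for some scalar $h\in L^1$ and some $c\in\R^m$. By uniqueness
for this linear equation, $T$ stays in the span of $c$, $T(0)$ and $T'(0)$. It is
thus the tangent of a closed curve in $\R^3$, and
\[
 \lambda_\gamma\int_0^{2\pi}\psi^2\dd s
 \geq\int_0^{2\pi}\bigl(\psi'^2+\psi^2|T'|^2\bigr)\dd s
 \geq\int_0^{2\pi}\psi^2\dd s .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:relaxed}]
Let $2\leq q<\infty$. Suppose first that $\Psi$ has no zero, and normalize
$\|\Psi\|_q=1$. Then $\sgn\Psi$ is the tangent of a closed curve, and
$|\Psi'|^2=\psi'^2+\kappa^2\psi^2$ with $\psi:=|\Psi|$. Take
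$W:=S_q\psi^{q-2}$. By H\"older's inequality and the definition of $S_q$, the
Dirichlet operator in Theorem \ref{thm:potential} is nonnegative. Hence
$\int|\Psi'|^2\geq\int W\psi^2=S_q$.

For general $\Psi$, let $c_\varepsilon\in\R^m$ minimize
$c\mapsto\int(|\Psi-c|^2+\varepsilon^2)^{1/2}$, and put
\begin{gather*}
 r:=\bigl(|\Psi-c_\varepsilon|^2+\varepsilon^2\bigr)^{1/2},\qquad
 \theta(s):=2\pi\,\frac{\int_0^sr^{-1}}{\int_0^{2\pi}r^{-1}},\\
 \Psi_\varepsilon:=(\Psi-c_\varepsilon,\ \varepsilon\cos\theta,\ \varepsilon\sin\theta).
\end{gather*}
Then $|\Psi_\varepsilon|=r>0$ and $\int\sgn\Psi_\varepsilon=0$, so
\eqref{eq:sobolev} holds for $\Psi_\varepsilon$. The vectors $c_\varepsilon$ stay
bounded as $\varepsilon\to0$, and
$\varepsilon^2\int\theta'^2\leq4\pi^2\varepsilon/\int r^{-1}\to0$. It remains to
show that $c_\varepsilon\to0$.

Every limit point $c$ of $c_\varepsilon$ minimizes the convex function
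$\mathcal F(c):=\int|\Psi-c|$. Condition \eqref{eq:weak-loop} says that $0$ is
also a minimizer. So $\mathcal F$ is constant on the segment $[0,c]$, and
$t\mapsto|\Psi(s)-tc|$ is affine on $[0,1]$ for every $s$. Its slope must be
$\pm|c|$, and by continuity the sign does not depend on $s$. Therefore
$0=\mathcal F(c)-\mathcal F(0)=\pm2\pi|c|$, as required.

The case $q=\infty$ follows by letting $q\to\infty$, since
$S_q\geq\pi^{-2/q}S_\infty$. For optimality, extend a minimizer for $S_q$ by zero
and multiply it by a constant vector. The result satisfies \eqref{eq:weak-loop}
and gives equality in \eqref{eq:sobolev}.
\end{proof}

\appendix

\section{Rearrangement of the potential}\label{sec:appendix}

The following lemma applies Talenti's level-set inequality \cite{Ta} and Chiti's
one-crossing argument \cite{Ch} along a family of coupling constants.

\begin{lemma}\label{lem:rearrangement}
Let $\ell\geq\pi$ and $0\leq U\in L^1(\T_\ell)$, and suppose that
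$-\dd^2/\dd s^2+U\geq1$ on $\T_\ell$. For bounded real $W$, the lowest eigenvalue
of $-\dd^2/\dd s^2+U-W$ is at least the lowest Dirichlet eigenvalue of
$-\dd^2/\dd s^2-W^*$ on $(-\pi/2,\pi/2)$.
\end{lemma}

\begin{proof}
After adding a constant, we may assume that $W\geq0$. For $t\geq0$, let
$\beta(t)$ and $\beta_0(t)$ be the two eigenvalues with $W$ replaced by $tW$. Let
$\psi$ and $w$ be the corresponding positive normalized ground states. By
rearrangement, $w$ is even and nonincreasing on $(0,\pi/2)$; we extend it by
zero. Both eigenvalues are simple, so
\[
 \beta'=-\int W\psi^2,\qquad\beta_0'=-\int W^*w^2 .
\]
Since $\beta(0)\geq1=\beta_0(0)$, it suffices to prove that $\beta'\geq\beta_0'$
at every $t$ where $\beta<\beta_0$. Fix such a $t$. Then $\psi\in W^{2,1}$ and
$-\psi''\leq(tW+\beta_0)\psi$, and $\psi^*$ is Lipschitz. We claim that
\begin{equation}\label{eq:talenti}
 -(\psi^*)'(r)\leq K(r):=\int_0^r(tW^*+\beta_0)\psi^*
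 \qquad\text{for a.e. }r\in(0,\ell/2).
\end{equation}

Choose a set $\Omega$ of measure $2r$ with
$\{\psi>\psi^*(r)\}\subset\Omega\subset\{\psi\geq\psi^*(r)\}$. We have $\psi''=0$
almost everywhere on a level set, and $-\int\psi''\geq0$ on each component of
$\{\psi>\psi^*(r)\}$. Together with the Hardy--Littlewood inequality, this gives
\[
 0\leq-\int_\Omega\psi''\leq2K(r).
\]
If $\psi^*(r)$ is a regular value of $\psi$, it has preimages $s_1,\ldots,s_k$
with $k\geq2$, and
\[
 -\int_\Omega\psi''=\sum_i|\psi'(s_i)|,\qquad
 \frac{2}{|(\psi^*)'(r)|}=\sum_i\frac1{|\psi'(s_i)|}.
\]
The Cauchy--Schwarz inequality then gives \eqref{eq:talenti}. The critical values
form a null set, and $(\psi^*)'=0$ almost everywhere on its preimage under
$\psi^*$. This proves the claim.

On $(0,\pi/2)$ put $\Theta:=-w'\psi^*-wK$. Then $\Theta(0)=0$ and
$\Theta'=-w'\bigl((\psi^*)'+K\bigr)\geq0$. Hence
$w^2(\psi^*/w)'\geq\Theta\geq0$. It follows that $w^2-(\psi^*)^2$, which has
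integral zero, changes sign only once on $(0,\ell/2)$, from positive to negative.
Since $W^*$ is nonincreasing there,
\[
 \int W\psi^2\leq\int W^*(\psi^*)^2\leq\int W^*w^2 .
\]
This is the inequality $\beta'\geq\beta_0'$.
\end{proof}

\end{document}
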